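\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Commuting Shifts, Separated Sets,\\ and a Short Disproof of Steurer's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
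Ebrahimnejad and Oveis Gharan recently disproved a conjecture of Steurer. From sparse
high-dimensional expanders they built $n$ unit vectors with average correlation $n^{-1+o(1)}$
among which any two linear-sized sets come within squared distance $(\log n)^{-1/4+o(1)}$.
We give a short, self-contained proof of their theorem by a different construction. The
expander theory is replaced by the fact that a polynomial has no more roots than its degree.
A variant of the construction improves the exponent from $1/4$ to $1/3$.
\end{abstract}

\section{Introduction}

The $O(\sqrt{\log n})$-approximation algorithm of Arora, Rao and Vazirani for sparsest cut
works by locating two large, well-separated sets among the vectors of a semidefinite
relaxation. Such sets are supplied by their structure theorem.

\begin{theorem}[Arora--Rao--Vazirani \cite{ARV}]\label{thm:arv}
Let $v_1,\dots,v_n$ be unit vectors with $\E_{i,j}\norm{v_i-v_j}_2^2\ge\Omega(1)$ that obey the
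squared triangle inequality
\begin{equation}\label{eq:triangle}
  \norm{v_i-v_j}_2^2\le\norm{v_i-v_h}_2^2+\norm{v_h-v_j}_2^2\qquad\text{for all }h,i,j.
\end{equation}
Then some $A,B\subseteq[n]$ of size $\Omega(n)$ satisfy
$\norm{v_i-v_j}_2^2\ge\Omega(1/\sqrt{\log n})$ for all $i\in A$, $j\in B$.
\end{theorem}

Here and below, $\E_{i,j}$ averages over independent uniform indices. With higher levels of the
sum-of-squares hierarchy, conditioning can be used to deal with vectors that are noticeably
correlated on average \cite{BRS}. Steurer asked whether weakly correlated vectors can always be
separated by a constant. A positive answer would have given a constant-factor approximation for
sparsest cut in subexponential time.

\begin{conjecture}[Steurer \cite{Ste}]\label{conj:steurer}
Fix $\varepsilon>0$. If unit vectors $v_1,\dots,v_n$ have
$\E_{i,j}|\langle v_i,v_j\rangle|\le n^{-\varepsilon}$ and $n$ is large, then some
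$A,B\subseteq[n]$ of size $\Omega_\varepsilon(n)$ satisfy
$\norm{v_i-v_j}_2^2\ge\Omega_\varepsilon(1)$ for all $i\in A$, $j\in B$.
\end{conjecture}

Ebrahimnejad and Oveis Gharan \cite{EO} showed that this is false. Their vectors are the
normalized indicators of the facets of the projected flags complex of Hopkins and Ray \cite{HR}.
The analysis needs estimates for the size and degree of that complex, eigenvalue bounds for its
links, and the trickle-down and local-to-global theorems \cite{Opp,DK,AL}. These give a spectral
gap for the down-up walk, which is then converted into a distance bound. Chen and Liu \cite{CL}
have since shortened the passage from the links to the down-up walk. We know of no earlier proof
that avoids high-dimensional expanders.

\subsection{Main results}

We give an elementary proof of the main theorem of \cite{EO}, in the following form, which makes
its two $o(1)$ terms explicit.

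\begin{theorem}\label{thm:main}
Let $0<\beta<1/2$. For infinitely many $n$ one can find nonnegative unit vectors $v_1,\dots,v_n$
obeying \eqref{eq:triangle}, with
\[
  \E_{i,j}|\langle v_i,v_j\rangle|\le n^{-1+O(1/\log\log n)},
\]
such that whenever $A,B\subseteq[n]$ have size at least $\beta n$, some $i\in A$ and $j\in B$
satisfy
\[
  \norm{v_i-v_j}_2^2\le O\!\left(\frac{(\log\log n)^2}{(\log n)^{1/4}}\right).
\]
\end{theorem}

Our vectors are indexed by the strings $x\in\F_q^m$. For each $a\in\F_q$, the map $T_a$ replaces
every symbol $x_j$ by $x_{j+1}-ax_j$, and these $q$ maps commute. The vector of $x$ encodes the
distribution of the string obtained by applying each $T_a$ a random number of times, of order
$s$. Three observations prove the theorem.
\begin{itemize}
\item Only $O(sq)$ symbols are lost, so the average correlation is $n^{-1+o(1)}$ if $sq=o(m)$.
\item Applying any set of distinct maps $T_a$ to $x$ moves its vector by squared distance
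      $O(\sqrt q/s)$.
\item If $m=o(q^2)$, then one such move suffices to get from any large set to any other.
\end{itemize}
We take $m$ slightly below $q^2$ and $s$ slightly below $q$. The only tools are Parseval's
identity on a finite group, the Cauchy--Schwarz inequality, and counting the roots of a
polynomial.

Ebrahimnejad and Oveis Gharan suggested that their exponent $1/4$ is not optimal. A continuous
version of our construction confirms this. It appears in Section~\ref{sec:third} and is not
needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:third}
Theorem~\ref{thm:main} remains true with its last bound replaced by
$O_\beta\bigl((\log n)^{-1/3+o(1)}\bigr)$.
\end{theorem}

By Theorem~\ref{thm:arv} the exponent cannot exceed $1/2$. We leave open whether $1/2$ is
attained.

\subsection{Acknowledgements}

Theorem~\ref{thm:main} is due to Ebrahimnejad and Oveis Gharan \cite{EO}. We also follow them in
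using indicator vectors of small sets, which makes \eqref{eq:triangle} and the correlation bound
nearly automatic. The vectors in Lemma~\ref{lem:vectors} come from the standard embedding of
$\ell_1$ into squared $\ell_2$ \cite{DL}. Lemma~\ref{lem:tent} is the estimate behind Raz's
counterexample to strong parallel repetition \cite{Raz}, and its continuous form in
Section~\ref{sec:third} comes from \cite{KORW,AK}. The contrast between the last two observations
above parallels the one between separating and padded random partitions; see \cite{Naor}.

The maps $T_a$ are linear cellular automata of the kind in Ledrappier's example \cite{Led}.
Proving expansion by following the action of linear maps on Fourier coefficients is familiar from
Gabber and Galil \cite{GG}. The Poincar\'e inequalities of Khot and Naor for flat tori \cite{KN},
which gain a factor of the dimension, suggested both the construction and the argument of
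Section~\ref{sec:third}.

\section{Preliminaries}

Logarithms are natural and $\N=\{0,1,2,\dots\}$.

\subsection{From Distributions to Vectors}

\begin{lemma}\label{lem:vectors}
Let $\mu_1,\dots,\mu_n$ be probability distributions on a finite set $U$. Suppose that each is
supported on at most $\Delta$ points and that their average is uniform on $U$. Then there are
nonnegative unit vectors $v_1,\dots,v_n$ with
\[
  \norm{v_i-v_j}_2^2=\norm{\mu_i-\mu_j}_1\quad\text{for all }i,j,
  \qquad\text{and}\qquad
  \E_{i,j}|\langle v_i,v_j\rangle|\le\Delta/|U|.
\]
In particular, these vectors obey \eqref{eq:triangle}.
\end{lemma}

\begin{proof}
Let $\tau_1<\dots<\tau_R$ be the positive values among the numbers $\mu_i(u)$, and let
$\tau_0=0$. For $(u,r)\in U\times[R]$ put
$v_i(u,r)=\sqrt{\tau_r-\tau_{r-1}}\cdot\one[\mu_i(u)\ge\tau_r]$. The sum over $r$ telescopes, so
\[
  \langle v_i,v_j\rangle=\sum_{u\in U}\min\{\mu_i(u),\mu_j(u)\}.
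\]
This gives $\norm{v_i}_2=1$ and the formula for distances. It also gives
$0\le\langle v_i,v_j\rangle\le\mu_j(\supp\mu_i)$, and the average of the last quantity over $j$ is
at most $\Delta/|U|$.
\end{proof}

\subsection{A Nearly Invariant Distribution on a Box}

\begin{lemma}[cf.\ \cite{Raz}]\label{lem:tent}
For all positive integers $q,s$ there is a probability distribution $p$ on $\Z^q$, supported in
$\{1,\dots,2s\}^q$, such that $\norm{p-p(\cdot-w)}_1\le4\sqrt q/s$ for every $w\in\{0,1\}^q$.
\end{lemma}

\begin{proof}
The tent function $j\mapsto\max\{0,s-|j-s|\}$ on $\Z$ has squared $\ell_2$ norm $(2s^3+s)/3$. It
has $2s$ nonzero increments, each equal to $\pm1$. Let $\phi$ be this function scaled to unit
norm, and let $\rho=\langle\phi,\phi(\cdot-1)\rangle\in[0,1]$. Then
$2(1-\rho)=\norm{\phi-\phi(\cdot-1)}_2^2\le3/s^2$.

Put $\Phi(z)=\prod_a\phi(z_a)$ and $\Phi_w=\Phi(\cdot-w)$. These are unit vectors with inner
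product at least $\rho^q$, so $\norm{\Phi-\Phi_w}_2^2\le2(1-\rho^q)\le2q(1-\rho)\le3q/s^2$. Take
$p=\Phi^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
  \norm{\Phi^2-\Phi_w^2}_1\le\norm{\Phi+\Phi_w}_2\norm{\Phi-\Phi_w}_2\le2\norm{\Phi-\Phi_w}_2,
\end{equation}
which is at most $4\sqrt q/s$.
\end{proof}

\subsection{Commuting Shifts}

Let $q$ be a prime. Let $X=\F_q^{\N}$ be the space of sequences $x=(x_0,x_1,\dots)$ with
independent uniform symbols, and write $x_{<m}=(x_0,\dots,x_{m-1})$. A function on $X$, or a
subset of $X$, is \textbf{$m$-local} if it depends only on $x_{<m}$. Only finitely many symbols
will ever matter; infinite sequences just save us from tracking lengths.

For $a\in\F_q$ define $T_a:X\to X$ by
\[
  (T_ax)_j=x_{j+1}-ax_j .
\]
These linear maps commute, since $T_a=T_0-a\cdot\mathrm{Id}$. The map
$x_{<m+1}\mapsto(x_0,(T_ax)_{<m})$ is a bijection of $\F_q^{m+1}$. Hence $T_a$ preserves the
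measure, and $f\circ T_a$ is $(m+1)$-local whenever $f$ is $m$-local. For $z\in\N^q$, with
coordinates indexed by $\F_q$, we write $T^z=\prod_aT_a^{z_a}$.

To a polynomial $g=\sum_jg_jt^j\in\F_q[t]$ attach the character
$\chi_g(x)=\exp\bigl(\frac{2\pi\mathrm i}{q}\sum_jg_jx_j\bigr)$. The characters are orthonormal.
An $m$-local function has an expansion $f=\sum_{\deg g<m}\hat f(g)\chi_g$, where the sum includes
$g=0$, and $\Var f=\sum_{g\ne0}|\hat f(g)|^2$. Directly from the definitions,
\begin{equation}\label{eq:dual}
  \chi_g\circ T_a=\chi_{(t-a)g}.
\end{equation}

\section{Commuting Shifts and the Main Technical Theorem}

Theorem~\ref{thm:main} will follow from the next statement by a choice of parameters.

\begin{theorem}\label{thm:technical}
Let $q$ be a prime, let $s\ge1$ and $m>2sq$ be integers, and let $n=q^m$. There are nonnegative
unit vectors $v_1,\dots,v_n$ obeying \eqref{eq:triangle} with the following properties.
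\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $\E_{i,j}|\langle v_i,v_j\rangle|\le q^{3sq}/n$.
\item If $160(m+q)/q^2\le\beta<1/2$ and $A,B\subseteq[n]$ have size at least $\beta n$, then
      $\norm{v_i-v_j}_2^2\le4\sqrt q/s$ for some $i\in A$ and $j\in B$.
\end{enumerate}
\end{theorem}

We first show that a local function cannot be nearly invariant under many of the maps
$T_a^\ell$. We then use this to grow a set greedily.

\begin{lemma}[Few Roots]\label{lem:roots}
If $f:X\to\R$ is $m$-local, $D\subseteq\F_q$, and $\ell$ is a positive integer, then
\[
  \sum_{a\in D}\E\bigl(f-f\circ T_a^\ell\bigr)^2\ge\Bigl(|D|-\frac m\ell\Bigr)\Var f .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, the expansion of $f\circ T_a^\ell$ involves only multiples of $(t-a)^\ell$.
So Parseval's identity gives
\[
  \E\bigl(f-f\circ T_a^\ell\bigr)^2\ge\sum_{g:\ (t-a)^\ell\nmid g}|\hat f(g)|^2 .
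\]
Sum this over $a\in D$. A nonzero $g$ of degree less than $m$ has at most $m/\ell$ roots of
multiplicity at least $\ell$, so it is counted at least $|D|-m/\ell$ times.
\end{proof}

\begin{lemma}[Growth]\label{lem:growth}
Let $160(m+q)/q^2\le\beta<1/2$, and let $A,B\subseteq X$ be $m$-local sets of measure at least
$\beta$. Then $T^wx\in A$ for some $x\in B$ and $w\in\{0,1\}^q$.
\end{lemma}

\begin{proof}
For $I\subseteq\F_q$, let $A_I$ be the set of $x$ such that $T^wx\in A$ for some
$w\in\{0,1\}^q$ supported in $I$. This set is $(m+q)$-local and contains $A$. For $a\notin I$ we
have $A_{I\cup\{a\}}=A_I\cup T_a^{-1}A_I$, where negative powers denote preimages.

Suppose the lemma fails. Then every $A_I$ misses $B$, so its measure lies in $[\beta,1-\beta]$
and its indicator has variance at least $\beta/2$. Put
$\ell=\lceil4(m+q)/q\rceil\le5(m+q)/q$.

Let $|I|\le q/2$ and $S=A_I$. Apply Lemma~\ref{lem:roots} to $\one_S$ with $D=\F_q\setminus I$.
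Since $|D|-(m+q)/\ell\ge q/4$, and the sum has at most $q$ terms, some $a\notin I$ satisfies
\[
  \frac\beta8\le\Pr[S\mathbin\triangle T_a^{-\ell}S]
  \le\sum_{j=0}^{\ell-1}\Pr[T_a^{-j}S\mathbin\triangle T_a^{-j-1}S]
  =\ell\Pr[S\mathbin\triangle T_a^{-1}S]
  =2\ell\Pr[T_a^{-1}S\setminus S].
\]
Both equalities hold because $T_a$ preserves the measure. Thus adding $a$ to $I$ raises the
measure of $A_I$ by at least $\beta/(16\ell)$. Starting from $I=\emptyset$, we can do this more
than $q/2$ times. The resulting set has measure greater than
\[
  \frac{\beta q}{32\ell}\ge\frac{\beta q^2}{160(m+q)}\ge1,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $k=m-2sq$, and let $Z$ be drawn from the distribution $p$ of Lemma~\ref{lem:tent}. For each
fixed $x\in X$ define
\[
  \mu_x=\text{the distribution of }(T^Zx)_{<k}\in\F_q^k .
\]
Since $\sum_aZ_a\le2sq$, this depends only on $x_{<m}$. We therefore have $n$ distributions, one
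for each string in $\F_q^m$. Each is supported on at most $(2s)^q\le q^{sq}$ points. Their average
is uniform on $\F_q^k$, because every $T^z$ preserves the measure. Lemma~\ref{lem:vectors} turns
them into nonnegative unit vectors obeying \eqref{eq:triangle}, with average correlation at most
$q^{sq-k}=q^{3sq}/n$. This proves (i).

For (ii), regard $A,B\subseteq\F_q^m$ as $m$-local subsets of $X$. Lemma~\ref{lem:growth} gives
$x\in B$ and $w\in\{0,1\}^q$ with $y=T^wx\in A$. As $T^Zy=T^{Z+w}x$, the distributions $\mu_x$
and $\mu_y$ are the images of $p$ and $p(\cdot-w)$ under the same map $z\mapsto(T^zx)_{<k}$.
Taking images does not increase $\ell_1$ distance. So the vectors indexed by $x_{<m}\in B$ and
$y_{<m}\in A$ are at squared distance
\[
  \norm{\mu_x-\mu_y}_1\le\norm{p-p(\cdot-w)}_1\le4\sqrt q/s.\qedhere
\]
\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
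For a large prime $q$, apply Theorem~\ref{thm:technical} with
\[
  m=\lfloor q^2/\log q\rfloor,\qquad s=\lfloor q/\log^2q\rfloor .
\]
Then $m>2sq$ and $\log n=m\log q=(1-o(1))q^2$. By (i), the average correlation is at most
$n^{-1+3sq/m}=n^{-1+O(1/\log\log n)}$. Since $160(m+q)/q^2\to0$, part (ii) applies once $q$ is
large in terms of $\beta$. It gives a pair at squared distance at most
\[
  \frac{4\sqrt q}{s}=O\!\left(\frac{\log^2q}{\sqrt q}\right)
  =O\!\left(\frac{(\log\log n)^2}{(\log n)^{1/4}}\right).\qedhere
\]
\end{proof}

The vectors can also be made pairwise distinct. Give each index $i$ a new coordinate direction
$e_i$, and replace $v_i$ by $\sqrt{1-1/n}\,v_i+e_i/\sqrt n$. This preserves nonnegativity, unit
length and \eqref{eq:triangle}. It increases no inner product, and it adds at most $2/n$ to each
squared distance.

\section{Fractional Shifts and the Exponent \texorpdfstring{$1/3$}{1/3}}\label{sec:third}

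The factor $\sqrt q$ in Theorem~\ref{thm:technical} bounds the Euclidean length of the move $w$.
To allow shorter moves we add a real offset $\theta$ to the exponent. Lemma~\ref{lem:roots} is
used as before, and a gradient estimate takes the place of the greedy argument.

\begin{proof}[Proof of Theorem~\ref{thm:third}]
For a large prime $q$, set
\[
  s=\lceil\sqrt q\,\rceil,\qquad m=sq\lceil\log q\rceil,\qquad k=m-sq,\qquad
  \ell=2m/q,\qquad L=2\pi/s .
\]

\emph{The vectors.}
Let $\Phi(y)=\prod_a\sqrt{2/s}\,\sin(\pi y_a/s)$ on $[0,s]^q$, and let $\Phi=0$ elsewhere. This is
a Lipschitz function of norm one in $L_2(\R^q)$. Its partial derivatives are pairwise orthogonal
and have norm $\pi/s$. Integrating along a segment gives
$\norm{\Phi(\cdot-\theta)-\Phi(\cdot-\theta')}_2\le(\pi/s)\norm{\theta-\theta'}_2$.

Let $Y$ have density $\Phi^2$. For $x\in X$ and $\theta\in[0,\infty)^q$, let $\mu_{x,\theta}$ be
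the distribution of $(T^{\lfloor\theta+Y\rfloor}x)_{<k}$, with the floor taken in each coordinate.
By the computation \eqref{eq:cs} and by commutativity, respectively,
\begin{equation}\label{eq:offset}
  \norm{\mu_{x,\theta}-\mu_{x,\theta'}}_1\le L\norm{\theta-\theta'}_2,
  \qquad
  \mu_{x,\theta+e_a}=\mu_{T_ax,\theta},
\end{equation}
where $e_a$ is the $a$th standard basis vector of $\R^q$.

For $\theta\in Q=[0,1)^q$ we have $\lfloor\theta+Y\rfloor\in\{0,\dots,s\}^q$, so $\mu_{x,\theta}$
depends on $x$ only through $x_{<m}$. Restricting $\theta$ to the grid $Q\cap q^{-1}\Z^q$ leaves
$n=q^{m+q}$ distributions $\mu_1,\dots,\mu_n$, whose average is uniform. Note that
$\log n=\Theta(q^{3/2}\log^2q)$. Lemma~\ref{lem:vectors} gives nonnegative unit vectors obeying
\eqref{eq:triangle}, with average correlation at most $(s+1)^q/q^k=n^{-1+O(1/\log\log n)}$.

\smallskip
\emph{Separation forces variance.}
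Let $A,B\subseteq[n]$ have size at least $\beta n$, and put
\[
  \delta=\min_{i\in A,\,j\in B}\norm{\mu_i-\mu_j}_1,
  \qquad
  F(x,\theta)=\min_{i\in A}\norm{\mu_{x,\theta}-\mu_i}_1 .
\]
By \eqref{eq:offset}, $F$ is $L$-Lipschitz in $\theta$ and $F(x,\theta+e_a)=F(T_ax,\theta)$. In
particular, the gradient $\nabla F$ with respect to $\theta$ exists almost everywhere and has norm
at most $L$.

Choose $x\in X$ and $\theta\in Q$ uniformly and independently. Rounding $\theta$ down to the grid
moves it by at most $1$ and produces a uniform index in $[n]$. Hence each of the events $F\le L$
and $F\ge\delta-L$ has probability at least $\beta$. We have $\Var F=\frac12\E(F-F')^2$ for an
independent copy $F'$, so
\begin{equation}\label{eq:delta}
  \delta\le2L+\beta^{-1}\sqrt{\Var F}.
\end{equation}

\smallskip
\emph{The variance is small.}
Write $\Var F=\Var_\theta G+\E_\theta\Var_xF$, where $G(\theta)=\E_xF(x,\theta)$. Since the maps
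$T_a$ preserve the measure, both $G$ and the functions
$\theta\mapsto\E_x(\partial_aF(x,\theta))^2$ have period $1$ in every coordinate. Parseval's
identity on $\R^q/\Z^q$ gives $\Var_\theta G\le\E\norm{\nabla G}_2^2\le L^2$.

For the second term, apply Lemma~\ref{lem:roots} with $D=\F_q$ to the $m$-local function
$F(\cdot,\theta)$, and average over $\theta\in Q$. Then use Cauchy--Schwarz and periodicity:
\begin{align*}
  \frac q2\,\E_\theta\Var_xF
  &\le\sum_a\E\bigl(F(x,\theta+\ell e_a)-F(x,\theta)\bigr)^2\\
  &\le\sum_a\ell\int_0^\ell\E\bigl(\partial_aF(x,\theta+ue_a)\bigr)^2\,du
   =\ell^2\,\E\norm{\nabla F}_2^2\le\ell^2L^2 .
\end{align*}
Thus $\Var F\le L^2(1+2\ell^2/q)=O(q^{-1}\log^2q)$. By \eqref{eq:delta},
\[
  \delta=O\!\left(\frac{\log q}{\beta\sqrt q}\right)
        =O\!\left(\frac{(\log\log n)^{5/3}}{\beta\,(\log n)^{1/3}}\right).\qedhere
\]
\end{proof}

\begin{thebibliography}{KORW08}

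\bibitem[AK09]{AK}
N.~Alon and B.~Klartag.
Economical toric spines via Cheeger's inequality.
\emph{J. Topol. Anal.}, 1(2):101--111, 2009.

\bibitem[AL20]{AL}
V.~L. Alev and L.~C. Lau.
Improved analysis of higher order random walks and applications.
In \emph{STOC}, 2020.

\bibitem[ARV09]{ARV}
S.~Arora, S.~Rao, and U.~Vazirani.
Expander flows, geometric embeddings and graph partitioning.
\emph{J. ACM}, 56(2), 2009.

\bibitem[BRS11]{BRS}
B.~Barak, P.~Raghavendra, and D.~Steurer.
Rounding semidefinite programming hierarchies via global correlation.
In \emph{FOCS}, 2011.

\bibitem[CL26]{CL}
X.~Chen and K.~Liu.
Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis.
arXiv:2609.19514, 2026.

\bibitem[DK17]{DK}
I.~Dinur and T.~Kaufman.
High dimensional expanders imply agreement expanders.
In \emph{FOCS}, 2017.

\bibitem[DL97]{DL}
M.~Deza and M.~Laurent.
\emph{Geometry of Cuts and Metrics}.
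Springer, 1997.

\bibitem[EO26]{EO}
F.~Ebrahimnejad and S.~Oveis Gharan.
High-dimensional expanders, the sparsest cut problem, and Steurer's conjecture.
arXiv:2606.00292, 2026.

\bibitem[GG81]{GG}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators.
\emph{J. Comput. System Sci.}, 22(3), 1981.

\bibitem[HR26]{HR}
M.~Hopkins and A.~Ray.
A simple sub-polynomial degree coboundary expander.
arXiv:2605.22173, 2026.

\bibitem[KN06]{KN}
S.~Khot and A.~Naor.
Nonembeddability theorems via Fourier analysis.
\emph{Math. Ann.}, 334, 2006.

\bibitem[KORW08]{KORW}
G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson.
Spherical cubes and rounding in high dimensions.
In \emph{FOCS}, 2008.

\bibitem[Led78]{Led}
F.~Ledrappier.
Un champ markovien peut \^etre d'entropie nulle et m\'elangeant.
\emph{C. R. Acad. Sci. Paris S\'er. A--B}, 287, 1978.

\bibitem[Nao21]{Naor}
A.~Naor.
Extension, separation and isomorphic reverse isoperimetry.
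arXiv:2112.11523, 2021.

\bibitem[Opp18]{Opp}
I.~Oppenheim.
Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps.
\emph{Discrete Comput. Geom.}, 59, 2018.

\bibitem[Raz11]{Raz}
R.~Raz.
A counterexample to strong parallel repetition.
\emph{SIAM J. Comput.}, 40(3), 2011.

\bibitem[Ste10]{Ste}
D.~Steurer.
\emph{On the Complexity of Unique Games and Graph Expansion}.
PhD thesis, Princeton University, 2010.

\end{thebibliography}

\end{document}
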